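\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\Gfin}{\Gamma_\s^{\mathrm{fin}}(\fh)}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Bogoliubov Hamiltonians and a time-averaged\\ dressing transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
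\maketitle

\begin{abstract}
We consider a one-parameter symplectic group whose generator is built from a selfadjoint operator $h$ and a bounded pairing term $v$. Bruneau and Derezi\'nski proved that, under a Hilbert--Schmidt condition on the time integrals of $v$, it is implemented on the bosonic Fock space by a strongly continuous unitary group. We give a short, self-contained proof. One explicit change of variables makes the pairing term Hilbert--Schmidt, and one commutator identity settles that case. The proof uses neither Shale's theorem nor the lifting of projective representations, and it gives a formula for the Bogoliubov Hamiltonian. We also recover the Hamiltonians of type I, and show that every implementable group arises from this construction.
\end{abstract}

\section{Introduction}

Let $\fh$ be a complex Hilbert space with a conjugation $f\mapsto\bar f$. The Weyl operators on the bosonic Fock space $\Gamma_\s(\fh)$ obey the canonical commutation relations
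\[
W(f)W(g)=\e^{-\frac{\ii}{2}\sigma(f,g)}W(f+g),\qquad \sigma(f,g):=\Im\langle f|g\rangle .
\]
So do the operators $W(Rf)$, whenever $R$ is a real-linear map preserving $\sigma$. Given a one-parameter group $R(t)$ of such maps, one looks for a selfadjoint operator $H$, called a Bogoliubov Hamiltonian, such that
\[
\e^{\ii tH}W(f)\e^{-\ii tH}=W(R(t)f).
\]

Suppose that the generator of $R(t)$ is $Af=\ii hf-\ii v\bar f$, with $h$ selfadjoint, $v$ bounded and $v^*=\bar v$. The obvious candidate is
\[
H(h,v)=\dd\Gamma(h)+\tfrac12\big(a^*(v)+a(v)\big),
\]
but $a^*(v)$ makes sense only for Hilbert--Schmidt $v$. The main theorem of Bruneau and Derezi\'nski \cite[Theorem 3.6]{BD} asserts that a Bogoliubov Hamiltonian exists as soon as the operators
\begin{equation}\label{vt}
v(t):=\int_0^t\e^{\ii\tau h}v\,\e^{\ii\tau\bar h}\,\dd\tau
\end{equation}
are Hilbert--Schmidt, with $\|v(t)\|_2$ locally integrable and continuous at $0$.

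We prove this theorem, without the continuity hypothesis, by writing the Hamiltonian down:
\[
H=\e^{\ii H(0,w)}\,H(h+k,u)\,\e^{-\ii H(0,w)},\qquad w:=\int_0^1v(t)\,\dd t .
\]
Here $k$ and $u$ are Hilbert--Schmidt operators given by a convergent series. The reason for this choice of $w$ is the identity $v+\ii(hw+w\bar h)=v(1)$. It says that, to first order in $w$, the change of variables generated by $w$ replaces $v$ with the Hilbert--Schmidt operator $v(1)$. All other corrections are products of $w$ with bounded operators, so they are Hilbert--Schmidt too.

The whole proof is in Section \ref{sec:main}. It uses the elementary properties of creation and annihilation operators, and the fact that a bounded perturbation of a group generator is a group generator. Along the way it gives a short proof of the essential selfadjointness of $H(h,v)$ for Hilbert--Schmidt $v$ \cite[Theorem 3.13]{BD}.

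The later sections are complements, and the main theorem does not depend on them. In Section \ref{sec:more} we show that, under the trace condition of \cite[Theorem 3.12]{BD}, the Hamiltonian of type I exists and equals $H+\frac12\Tr k$. We also show that every implementable group has a Hamiltonian of the above form, for suitable $h$ and $w$. Section \ref{sec:ex} contains an example. Lower bounds and Hamiltonians of type II are not discussed.

Let us close with the relation to earlier work. The condition on $v(t)$ goes back to Berezin \cite{Be}. The proof in \cite{BD} estimates a Dyson series in the Hilbert--Schmidt norm and implements each $R(t)$ separately by Shale's theorem \cite{Sh}. It then obtains continuity in $t$ from the explicit formula for the implementers \cite{Be,Ru}. Finally, the phases are adjusted using the irreducibility of $W$ and the theorem, going back to Wigner and Bargmann, that a continuous automorphism group of the algebra of all bounded operators comes from a unitary group \cite[Example 3.2.35]{BR}. None of these steps occurs in our proof, since the implementers form a continuous group from the start. Shale's criterion is also the starting point of Helfer \cite{He}, who characterized the generators of implementable groups, and of the later treatment by Derezi\'nski \cite{De}. Bounded generators were studied in \cite{HI}.

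Our tools have well-known ancestors. Dressing transformations are classical in renormalization theory \cite{Ne}. The closest precedent is the work of Mickelsson \cite{Mi} and Langmann and Mickelsson \cite{LM} on fermions in external fields. They conjugate a one-particle Hamiltonian repeatedly, within a pseudodifferential-type calculus, until its off-diagonal part is Hilbert--Schmidt. What we add is that a time average, the usual device for smoothing a cocycle, does this in one step under Berezin's condition alone. Our treatment of the Hilbert--Schmidt case is a version of the commutator method \cite{FL,Fr}. It replaces the Carleman-type summation of \cite{Be,BD} (see also \cite{Fa}), as well as the analytic vectors and the Trotter formula used in \cite{BD}.

\section{Fock space and symplectic maps}

\subsection{Operators on the Fock space}

Scalar products are antilinear in the first argument. For an operator $u$ on $\fh$ we put $\bar uf:=\overline{u\bar f}$. We write $B^1(\fh)$ and $B^2(\fh)$ for the trace class and the Hilbert--Schmidt class, and $B^2_\s(\fh)$ for the set of $u\in B^2(\fh)$ with $u^*=\bar u$. Integrals of operators are understood in the strong sense.

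Let $\Omega$ be the vacuum, $N=\dd\Gamma(1)$ the number operator, and $\Gfin$ the space of finite particle vectors. The field $\phi(f)=2^{-1/2}(a^*(f)+a(f))$ is essentially selfadjoint on $\Gfin$, and $W(f)=\e^{\ii\phi(f)}$.

The map $f\otimes g\mapsto|f\rangle\langle\bar g|$ identifies the two-particle space with $B^2_\s(\fh)$. For $u\in B^2_\s(\fh)$ and an $n$-particle vector $\Psi$ one sets $a^*(u)\Psi:=\sqrt{(n+1)(n+2)}\,u\otimes_\s\Psi$, and $a(u)$ is the adjoint of $a^*(u)$. With $a^\#$ standing for $a$ or $a^*$, the definitions give
\begin{equation}\label{Nbound}
\|a^\#(f)\Psi\|\le\|f\|\,\|(N+1)^{1/2}\Psi\|,\qquad
\|a^\#(u)\Psi\|\le\|u\|_2\,\|(N+2)\Psi\|,
\end{equation}
and, on $\Gfin$,
\begin{equation}\label{ccr}
[a(u),a^*(f)]=2a(u\bar f),\qquad [a(f),a^*(u)]=2a^*(u\bar f).
\end{equation}
For $h$ selfadjoint and $u\in B^2_\s(\fh)$, we define $H(h,u)$ as the closure of the Hermitian operator
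\[
\dd\Gamma(h)+\tfrac12\big(a^*(u)+a(u)\big)\quad\text{with domain}\quad \cD:=\Gfin\cap\Dom\dd\Gamma(h).
\]

\subsection{Symplectic maps and their generators}\label{ssec:sp}

Real-linear maps on $\fh$ are regarded as operators on the real Hilbert space $(\fh,\Re\langle\cdot|\cdot\rangle)$. Such a map is \emph{symplectic} if it is bounded, invertible and preserves $\sigma$. Let $\fsp$ be the set of bounded real-linear maps $E$ satisfying $\sigma(Ef,g)+\sigma(f,Eg)=0$. It is closed under commutators and norm limits.

If $E\in\fsp$, then its linear and antilinear parts $\frac12(E\mp\ii E\ii)$ also belong to $\fsp$. Consequently, the elements of $\fsp$ are exactly the maps
\begin{equation}\label{split}
E=\ii k+V_u,\qquad\text{where}\quad V_uf:=-\ii u\bar f,
\end{equation}
with $k,u$ bounded, $k^*=k$ and $u^*=\bar u$. The map $E$ is Hilbert--Schmidt if and only if $k$ and $u$ are.

If $h$ is selfadjoint and $v$ is bounded with $v^*=\bar v$, then
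\begin{equation}\label{gen}
A=\ii h+V_v,\qquad \Dom A=\Dom h,
\end{equation}
is a bounded perturbation of $\ii h$, and so generates a strongly continuous group $\e^{tA}$. Differentiation on $\Dom h$ shows that this group is symplectic. Under $f\mapsto(f,\bar f)$, the operator $A$ becomes the matrix $\ii\left(\begin{smallmatrix}h&-v\\ \bar v&-\bar h\end{smallmatrix}\right)$ of \cite{BD}.

\section{Construction of Bogoliubov Hamiltonians}\label{sec:main}

\subsection{Implementable symplectic groups}

\begin{definition}
A unitary $U$ \emph{implements} a symplectic map $R$ if $UW(f)U^*=W(Rf)$ for all $f\in\fh$. A symplectic group $R(t)$ is \emph{unitarily implementable} if there is a selfadjoint $H$ such that $\e^{\ii tH}$ implements $R(t)$ for all $t$. Any such $H$ is a \emph{Bogoliubov Hamiltonian} of $R(t)$.
\end{definition}

Throughout this section $R(t)=\e^{tA}$ with $A$ as in \eqref{gen}, and $v(t)$ is given by \eqref{vt}.

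\begin{assumption}\label{ass}
$v(t)\in B^2(\fh)$ for $0\le t\le1$, and $\int_0^1\|v(t)\|_2\,\dd t<\infty$.
\end{assumption}

Since $v(t)^*=\overline{v(t)}$, Minkowski's inequality then shows that $w:=\int_0^1v(t)\,\dd t$ belongs to $B^2_\s(\fh)$.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, $R(t)$ is unitarily implementable. More precisely, there are $k=k^*\in B^2(\fh)$ and $u\in B^2_\s(\fh)$ such that, with $h':=h+k$,
\begin{equation}\label{ham}
H:=\e^{\ii H(0,w)}\,H(h',u)\,\e^{-\ii H(0,w)}
\end{equation}
is a Bogoliubov Hamiltonian of $R(t)$.
\end{theorem}

We first treat the case where $v$ is Hilbert--Schmidt, and then reduce the theorem to it.

\subsection{Hilbert--Schmidt pairing terms}

\begin{proposition}\label{HS}
If $v\in B^2_\s(\fh)$, then $H(h,v)$ is selfadjoint and is a Bogoliubov Hamiltonian of $\e^{t(\ii h+V_v)}$.
\end{proposition}

\begin{proof}
In this proof $H:=H(h,v)$ and $\cE:=\Dom N\cap\Dom\dd\Gamma(h)$. Truncating the number of particles shows that $\cD$ is a core of $\dd\Gamma(h)$, and that it is dense in $\cE$ for the sum of the two graph norms. As $a^*(v)+a(v)$ is $N$-bounded, it follows that
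\begin{equation}\label{dom}
\Dom H^*\cap\Dom N\subset\cE\subset\Dom H.
\end{equation}
For $0<\epsilon\le1$ put
\[
G_\epsilon:=(1+\epsilon N)^{-1},\qquad C_\epsilon:=\epsilon\big(a^*(v)-a(v)\big)G_\epsilon .
\]
By \eqref{Nbound}, $\|C_\epsilon\|\le4\|v\|_2$. As $\epsilon\to0$, $C_\epsilon$ tends to $0$ on $\Gfin$, and hence strongly. On $\cD=G_\epsilon\cD$ we have $[H,G_\epsilon]=\epsilon G_\epsilon[N,H]G_\epsilon=G_\epsilon C_\epsilon$, and this operator is bounded and anti-Hermitian. Taking adjoints, we find that $G_\epsilon$ preserves $\Dom H^*$ and that
\begin{equation}\label{key}
H^*G_\epsilon\Phi=G_\epsilon(H^*+C_\epsilon)\Phi,\qquad\Phi\in\Dom H^*.
\end{equation}
Both assertions follow from this identity.

First let $\epsilon\to0$. The vectors $G_\epsilon\Phi$ lie in $\Dom H$ by \eqref{dom}, and converge to $\Phi$ in the graph norm of $H^*$ by \eqref{key}. Thus $H^*=H$.

Next take $\epsilon=1$. By \eqref{key}, $\e^{-\ii tH}G_1\e^{\ii t(H+C_1)}$ has zero derivative on $\Dom H$, so that
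\[
\e^{\ii tH}G_1=G_1\e^{\ii t(H+C_1)}.
\]
Hence, for $\Psi\in\cD$, the vector $\Psi_t:=\e^{\ii tH}\Psi$ stays in $G_1\Dom H\subset\cE$ and is differentiable in the graph norm of $N$.

Let $f\in\Dom h$. Then $\phi(f)$ preserves $\cD$, and \eqref{ccr} gives $\ii[H,\phi(f)]=\phi(Af)$ on $\cD$. By density this holds on $\cE$ in the sense of quadratic forms. Put $f_t:=\e^{tA}f\in\Dom h$. The bound \eqref{Nbound} justifies the product rule in
\[
\frac{\dd}{\dd t}\langle\Psi_t|\phi(f_t)\Psi_t\rangle
=\langle\ii H\Psi_t|\phi(f_t)\Psi_t\rangle+\langle\phi(f_t)\Psi_t|\ii H\Psi_t\rangle
+\langle\Psi_t|\phi(Af_t)\Psi_t\rangle=0 .
\]
By polarization, $\e^{-\ii tH}\phi(\e^{tA}f)\e^{\ii tH}=\phi(f)$ on $\cD$, and by \eqref{Nbound} this extends to all $f\in\fh$. Both sides are selfadjoint and $\cD$ is a core of $\phi(f)$, so they are equal. Exponentiating completes the proof.
\end{proof}

\subsection{The dressing transformation}

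\begin{lemma}\label{dress}
Under Assumption \ref{ass}, there are $k=k^*\in B^2(\fh)$ and $u\in B^2_\s(\fh)$ such that, with $h'=h+k$,
\begin{equation}\label{fact}
R(t)=\e^{V_w}\,\e^{t(\ii h'+V_u)}\,\e^{-V_w}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X:=V_w$. From $\e^{\ii th}v(s)\e^{\ii t\bar h}=v(t+s)-v(t)$ we get
\[
\e^{\ii th}X=V_{w_t}\e^{\ii th},\qquad\text{where}\quad
w_t:=\e^{\ii th}w\,\e^{\ii t\bar h}=\int_t^{t+1}v(s)\,\dd s-v(t).
\]
The strong derivative of $w_t$ at $t=0$ is $v(1)-v$. Therefore $X$ preserves $\Dom h$, and on this domain $[\ii h,X]=V_{v(1)}-V_v$. In particular, $X$ is bounded for the graph norm of $h$, so $\e^{sX}$ is a norm differentiable group on $\Dom h$ as well. Moreover, $[A,X]$ is the restriction of the bounded map
\[
D:=V_{v(1)}-V_v+[V_v,X]\in\fsp .
\]
Differentiating $\e^{-sX}A\e^{sX}$ on $\Dom h$, we obtain
\[
\e^{-X}A\e^{X}=A+\int_0^1\e^{-sX}D\e^{sX}\,\dd s=\ii h+E,
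\]
where $V_v$ has cancelled:
\begin{equation}\label{E}
E=V_{v(1)}+[V_v,X]+\frac1{2!}[D,X]+\frac1{3!}[[D,X],X]+\cdots .
\end{equation}
Each term lies in $\fsp$ and is Hilbert--Schmidt, because $V_{v(1)}$ and $X$ are. The $n$-fold commutator of $D$ with $X$ has Hilbert--Schmidt norm at most $(2\|X\|_2)^n\|D\|$, so the series converges in that norm. By \eqref{split}, $E=\ii k+V_u$ with $k$ and $u$ as required. Thus the generator of $\e^{-X}R(t)\e^X$ is $\ii h'+V_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{HS}, the operator \eqref{ham} is selfadjoint, and the three factors of
\[
\e^{\ii tH}=\e^{\ii H(0,w)}\,\e^{\ii tH(h',u)}\,\e^{-\ii H(0,w)}
\]
implement the three factors of \eqref{fact}. Hence $\e^{\ii tH}$ implements $R(t)$.
\end{proof}

\section{Hamiltonians of type I and general symplectic groups}\label{sec:more}

\subsection{The image of the vacuum}

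Write a symplectic map as $Rf=Pf+\bar Q\bar f$, with $P$ and $Q$ linear. Its inverse is $f\mapsto P^*f-Q^*\bar f$, whence $P^*P=1+Q^*Q$ and $PP^*=1+\bar Q\bar Q^*$. So $P$ is invertible, and we may put $K:=\bar Q\bar P^{-1}$. When $R$ carries an index or an argument, so do $P$, $Q$ and $K$.

\begin{lemma}\label{vac}
Let $U$ implement $R$, and let $m:=\langle\Omega|U\Omega\rangle$. Then $m\neq0$, $K\in B^2_\s(\fh)$, and the two-particle component of $U\Omega$ is $-\frac m2a^*(K)\Omega$. In particular, $K\in B^2_\s(\fh)$ depends continuously on $U\Omega$.
\end{lemma}

\begin{proof}
We have $U\phi(f)=\phi(Rf)U$ and $(\phi(f)+\ii\phi(\ii f))\Omega=0$. Hence $a(Pf)+a^*(\bar Q\bar f)$ annihilates $U\Omega$, in the sense that the components $\Psi^{(n)}$ of $U\Omega$ satisfy
\[
a(g)\Psi^{(n)}=-a^*(K\bar g)\Psi^{(n-2)},\qquad g\in\fh,\quad n\ge1,
\]
with $\Psi^{(-1)}=0$. The lowest nonzero component is thus annihilated by every $a(g)$, so it is $\Psi^{(0)}=m\Omega$. Write $\Psi^{(2)}=a^*(z)\Omega$ with $z\in B^2_\s(\fh)$. The case $n=2$ and \eqref{ccr} give $2z=-mK$.
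\end{proof}

\subsection{Hamiltonians of type I}

\begin{definition}[\cite{BD}]
An implementable group with generator \eqref{gen} is \emph{of type I} if $P(t)\e^{-\ii th}-1$ is trace class for all $t$ and tends to $0$ in trace norm as $t\to0$.
\end{definition}

\begin{theorem}\label{typeI}
Suppose that Assumption \ref{ass} holds, and let $k$, $h'$, $H$ be as constructed above.
\begin{itemize}
\item[(i)] The map $t\mapsto\bar P(t)\e^{\ii t\bar h'}-1$ is continuous with values in $B^1(\fh)$, and
\[
\langle\Omega|\e^{\ii tH}\Omega\rangle=\det\big(\bar P(t)\e^{\ii t\bar h'}\big)^{-1/2},
\]
where the root is continuous in $t$ and equals $1$ at $t=0$.
\item[(ii)] If also $\int_0^1\|\bar vv(t)\|_1\,\dd t<\infty$, then $k\in B^1(\fh)$, and (i) remains true with $h'$ replaced by $h$ and $H$ by $H_I:=H+\frac12\Tr k$. In particular, $R(t)$ is of type I.
\item[(iii)] If $v$ is Hilbert--Schmidt, then $H_I=H(h,v)$.
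\end{itemize}
\end{theorem}

Since $W$ is irreducible \cite{BR}, an implementer is unique up to a phase, and so is determined by its vacuum expectation. Thus $\e^{\ii tH_I}$ is the group $U_I(t)$ of \cite{BD}, which is defined there as the implementer normalized by $\det(\bar P(t)\e^{\ii t\bar h})^{-1/2}$.

We use the standard properties of the Fredholm determinant \cite{Si}. Among them is Liouville's formula: if $Z_s-1$ is $C^1$ in trace norm and $\dot Z_s=b_sZ_s$ with $b_s\in B^1(\fh)$, then $\frac{\dd}{\dd s}\det Z_s=\Tr b_s\,\det Z_s$.

\begin{lemma}\label{path}
Let $U_0$ implement $R_0$, let $h$ be selfadjoint and $u\in B^2_\s(\fh)$. Put
\[
R_s:=\e^{s(\ii h+V_u)}R_0,\qquad m_s:=\langle\Omega|\e^{\ii sH(h,u)}U_0\Omega\rangle,\qquad
Z_s:=\e^{\ii s\bar h}\bar P_s\bar P_0^{-1}.
\]
Then $s\mapsto Z_s-1$ is $C^1$ with values in $B^1(\fh)$, and $m_s^2\det Z_s=m_0^2$.
\end{lemma}

\begin{proof}
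The linear part of Duhamel's formula is $\e^{-\ii sh}P_s=P_0-\ii\int_0^s\e^{-\ii\tau h}uQ_\tau\,\dd\tau$. Equivalently,
\[
Z_s=1+\int_0^sb_\tau Z_\tau\,\dd\tau,\qquad b_\tau:=\ii\,\e^{\ii\tau\bar h}\bar uK_\tau\e^{-\ii\tau\bar h}.
\]
By Proposition \ref{HS} and Lemma \ref{vac}, $K_\tau$ is continuous in $B^2(\fh)$, so $b_\tau$ is continuous in $B^1(\fh)$. This proves the first claim. Next, $H(h,u)\Omega=\frac12a^*(u)\Omega$, so Lemma \ref{vac} gives
\[
\dot m_s=-\tfrac{\ii}{4}m_s\langle a^*(u)\Omega|a^*(K_s)\Omega\rangle
=-\tfrac{\ii}{2}m_s\Tr(\bar uK_s)=-\tfrac12m_s\Tr b_s .
\]
By Liouville's formula, $m_s^2\det Z_s$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
(i) Apply Lemma \ref{path} three times, passing from the identity to $R_1:=\e^{-V_w}$, then to $R_2:=\e^{t(\ii h'+V_u)}R_1$, and then to $R(t)=\e^{V_w}R_2$. The operators
\[
Y_1:=\bar P_1,\qquad Y_2:=\e^{\ii t\bar h'}\bar P_2\bar P_1^{-1},\qquad Y_3:=\bar P(t)\bar P_2^{-1}
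\]
lie in $1+B^1(\fh)$, and $\langle\Omega|\e^{\ii tH}\Omega\rangle^2\det Y_1\det Y_2\det Y_3=1$. They are continuous in $t$ for the trace norm. For $Y_2$ this is part of the lemma. For $Y_3$, write $\e^{V_w}f=pf+\bar q\bar f$; then $q\in B^2(\fh)$ and $Y_3=\bar p+qK_2$, so Lemma \ref{vac} applies. It remains to observe that
\[
\bar P(t)\e^{\ii t\bar h'}=Y_3\,\e^{-\ii t\bar h'}Y_2Y_1\e^{\ii t\bar h'} .
\]

(ii) In \eqref{E}, the terms containing at least two Hilbert--Schmidt factors have a trace class sum. What is left is $V_{v(1)}+\frac12[V_v,V_w]$. Taking linear parts and using $V_vV_w=v\bar w$, we get
\begin{equation}\label{k}
\ii k-\tfrac12(v\bar w-w\bar v)\in B^1(\fh).
\end{equation}
Under the hypothesis of (ii), $\bar vw$ is trace class. Hence so are its conjugate $v\bar w$, the adjoint $w\bar v$ of the latter, and $k$. The operator $c(t):=\e^{-\ii t\bar h'}\e^{\ii t\bar h}$ solves $\dot c=-\ii\,\e^{-\ii t\bar h'}\bar k\,\e^{\ii t\bar h'}c$ with $c(0)=1$. So $c(t)-1$ is $C^1$ in trace norm and $\det c(t)=\e^{-\ii t\Tr k}$. Now use (i) and $\bar P(t)\e^{\ii t\bar h}=\bar P(t)\e^{\ii t\bar h'}c(t)$.

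(iii) By Lemma \ref{path} with $U_0=1$ and $u=v$, the implementers $\e^{\ii tH(h,v)}$ and $\e^{\ii tH_I}$ have the same vacuum expectation.
\end{proof}

\subsection{Groups with an arbitrary generator}

We now drop the hypothesis \eqref{gen} and show that our construction reaches every implementable group. The equivalence of (a) and (b) below is \cite[Theorem 3.4]{BD}; see also \cite{He}. The passage from $M$ to $X$ in the proof is the usual polar decomposition argument, as in the diagonalization of positive quadratic Hamiltonians \cite{De}.

\begin{theorem}
For a strongly continuous symplectic group $R(t)$, the following are equivalent:
\begin{itemize}
\item[(a)] $R(t)$ is unitarily implementable;
\item[(b)] $Q(t)\in B^2(\fh)$ for all $t$, and $\|K(t)\|_2\to0$ as $t\to0$;
\item[(c)] $R(t)$ has the form \eqref{fact} for some selfadjoint $h'$ and some $u,w\in B^2_\s(\fh)$.
\end{itemize}
\end{theorem}

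\begin{proof}
Proposition \ref{HS} gives (c)$\Rightarrow$(a), and Lemma \ref{vac} gives (a)$\Rightarrow$(b). Assume (b). Let $J$ be multiplication by $\ii$, and let ${}^{\mathsf T}$ denote the adjoint for $\Re\langle\cdot|\cdot\rangle$. Since $R(s)$ is symplectic,
\[
J_s:=R(s)JR(-s)=JR(-s)^{\mathsf T}R(-s).
\]
By (b), $\|J_s-J\|_2$ is bounded on some interval $[-2\eta,2\eta]$. The average $M:=\eta^{-1}\int_0^\eta J_s\,\dd s$ satisfies $R(t)MR(-t)-M=\eta^{-1}\int_0^t(J_{s+\eta}-J_s)\,\dd s$. Hence
\begin{equation}\label{lip}
\|M-J\|_2<\infty,\qquad \|[R(t),M]\|_2=O(|t|)\quad\text{as }t\to0.
\end{equation}
Moreover, $M=JB$ with $B=B^{\mathsf T}$ positive and invertible. So $M$ is similar to the invertible antisymmetric map $\tilde M:=B^{1/2}JB^{1/2}$, and its spectrum lies in $\ii\mathbb R\setminus\{0\}$.

Let $F(z):=\pm\ii$ for $\pm\Im z>0$, and define $J':=F(M)$ by the Cauchy integral in the complexified space. Then $J'$ is real and $J'^2=-1$. As $F(J)=J$, the identities
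\begin{align*}
(z-M)^{-1}-(z-J)^{-1}&=(z-M)^{-1}(M-J)(z-J)^{-1},\\
[R(t),(z-M)^{-1}]&=(z-M)^{-1}[R(t),M](z-M)^{-1}
\end{align*}
show that \eqref{lip} holds with $J'$ in place of $M$. The map
\[
-JJ'=BM^{-1}F(M)=B^{1/2}|\tilde M|^{-1}B^{1/2}
\]
is positive, invertible, and differs from $1$ by a Hilbert--Schmidt map. It therefore equals $\e^{-2X}$, with $X=X^{\mathsf T}$ Hilbert--Schmidt. From $J'^2=-1$ we get $J\e^{-2X}J^{-1}=\e^{2X}$, that is, $JX=-XJ$. Thus $X=V_w$ for some $w\in B^2_\s(\fh)$, and $J'=\e^XJ\e^{-X}$.

The group $R'(t):=\e^{-X}R(t)\e^X$ now satisfies $\|[R'(t),J]\|_2=O(|t|)$. Let $A'$ be its generator. If $f\in\Dom A'$, then $t^{-1}(R'(t)-1)Jf$ is bounded as $t\to0$. In a reflexive space this implies $Jf\in\Dom A'$ \cite[Section II.5]{EN}. So $t^{-1}[R'(t),J]\to[A',J]$ on $\Dom A'$, and by Fatou's lemma the limit extends to a Hilbert--Schmidt map. As in Section \ref{ssec:sp}, the antilinear part $\frac12J[A',J]$ of $A'$ is then $V_u$ for some $u\in B^2_\s(\fh)$. The remainder $A'-V_u$ generates a group which is complex-linear and symplectic, hence unitary. By Stone's theorem, $A'-V_u=\ii h'$ with $h'$ selfadjoint.
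\end{proof}

\section{An example: diagonal generators}\label{sec:ex}

The diagonal case shows how \eqref{ham} performs an infinite renormalization. Let $\fh=\ell^2(\mathbb N)$, and let $h$ and $v$ be diagonal, with real entries $h_n$ and bounded entries $v_n$. For $0\le t\le1$, the entries of $v(t)$ are at most $|v_n|\min(1,|h_n|^{-1})$ in modulus. So Assumption \ref{ass} holds if $\sum_n|v_n|^2/(1+h_n^2)<\infty$, which we assume.

The entries of $w$ are $v_n\int_0^1(1-\tau)\e^{2\ii\tau h_n}\dd\tau$. By \eqref{k}, which uses only Assumption \ref{ass}, those of $k$ agree up to a summable sequence with
\[
-|v_n|^2\int_0^1(1-\tau)\sin(2\tau h_n)\,\dd\tau=-|v_n|^2\,\frac{2h_n-\sin 2h_n}{4h_n^2}.
\]
Hence the series $-\frac12\sum_nk_n$ differs by an absolutely convergent one from $\sum_{|h_n|>1}|v_n|^2/(4h_n)$, which is the counterterm of \cite[Theorem 4.1]{BD}. When the hypothesis of Theorem \ref{typeI}(ii) holds, $-\frac12\sum_nk_n$ is the finite constant $H-H_I$. When the series diverges, formula \eqref{ham} still defines $H$, with no cutoff or subtraction.

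\end{document}
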